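\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bd}[2]{\langle#1,#2\rangle}

\begin{document}

\title[A short proof of the magnetic Borg--Levinson theorem]
{A short proof of the Borg--Levinson theorem for magnetic Schr\"odinger
operators with asymptotic spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kian states that the magnetic field $dA$ and the electric
potential $V$ of the Dirichlet operator $(-\ii\nabla+A)^2+V$ on a bounded domain
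of $\R^n$, $n\geq2$, are determined by the asymptotic behavior of its
eigenvalues and of the normal derivatives of its eigenfunctions. We give a short,
self-contained proof. It rests on one identity, a form of Green's formula written
in terms of the differences of the spectral data, which we apply to two waves
traveling in the same direction. No representation formula for the
Dirichlet-to-Neumann map and no regularization of the coefficients is needed. The
magnetic potentials need only be Lipschitz and agree on the boundary.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Inverse spectral problem, Borg--Levinson theorem,
magnetic Schr\"odinger operator, Green's formula.

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded $\mathcal C^{1,1}$ domain with
boundary $\Gamma$ and outward unit normal $\nu$, and suppose that
$\R^n\setminus\Omega$ is connected. For $j=1,2$, take
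$A_j\in W^{1,\infty}(\Omega,\R^n)$ and $V_j\in L^\infty(\Omega,\R)$, and put
\[
\Pi_j=-\ii\nabla+A_j,\qquad P_j=\Pi_j^2+V_j .
\]
The Dirichlet realization $H_j$ of $P_j$ in $L^2(\Omega)$ is selfadjoint and has
compact resolvent. Let $\lambda_{j,1}\leq\lambda_{j,2}\leq\cdots$ be its
eigenvalues, let $(\varphi_{j,k})_{k\geq1}$ be a corresponding orthonormal basis
of eigenfunctions, and set $h_{j,k}={\partial_\nu\varphi_{j,k}}_{|\Gamma}$.
The pairs $(\lambda_{j,k},h_{j,k})$ form the boundary spectral data of $H_j$.

These data do not change when one adds to $A_j$ the gradient of a function
vanishing on $\Gamma$. The quantities to be recovered are therefore the magnetic
field $dA_j$ and the electric potential $V_j$. Kian \cite{Ki} showed that the
behavior of the data as $k\to\infty$ suffices for this. Our purpose is to give a
simpler proof of his theorem.

\subsection{Borg--Levinson inverse spectral problems}
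The one-dimensional theory goes back to Borg \cite{B} and Levinson \cite{L}. In
higher dimensions and without magnetic potential, uniqueness from the complete
data is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov
\cite{No}. Isozaki \cite{I} showed that finitely many pairs can be discarded.
Choulli and Stefanov \cite{CS} allowed the two sets of data to be only
asymptotically close, and Kavian, Kian and Soccorsi \cite{KKS} reached the
condition \eqref{hyp} below. See \cite{So} for an exposition, \cite{Ch} for a
short argument on manifolds under a stronger summability condition, and
\cite{BKMS} for unbounded potentials.

Magnetic operators were treated by Serov \cite{Ser} with complete data, by
Katchalov and Kurylev \cite{KK} with finitely many pairs missing, and by Kian
\cite{Ki} under \eqref{hyp}. Bellassoued, Choulli, Dos Santos Ferreira, Kian and
Stefanov \cite{BCDKS} carried Kian's method over to simple Riemannian manifolds.
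They assume a smooth strictly convex boundary and $W^{2,\infty}$ magnetic
potentials, so their result does not contain his. Recent stability estimates
from complete data can be found in \cite{CT,LQSY}.

\subsection{Main result}

\begin{theorem}\label{main}
Suppose that $A_1=A_2$ on $\Gamma$ and that
\begin{equation}\label{hyp}
\lim_{k\to\infty}|\lambda_{1,k}-\lambda_{2,k}|=0,\qquad
\sum_{k\geq1}\norm{h_{1,k}-h_{2,k}}_{L^2(\Gamma)}^2<\infty .
\end{equation}
Then $dA_1=dA_2$ and $V_1=V_2$.
\end{theorem}

This contains \cite[Theorem 1.1]{Ki}, where the $A_j$ belong to
$\mathcal C^1(\overline\Omega)$ and coincide on a neighborhood of $\Gamma$.

The idea of the proof is the following. If $P_1u=zu$ and $P_2v=\overline zv$,
Green's formula expresses $\int_\Omega(P_1-P_2)u\,\overline v\,dx$ through the
normal derivatives of $u$ and $v$. Expand $u$ in the basis $(\varphi_{1,k})$ and
$v$ in the basis $(\varphi_{2,k})$, and take normal derivatives term by term.
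Neither of the two resulting series need converge, but their termwise difference
does, and it has the right sum (Proposition \ref{identity}). This sum is a
sesquilinear form in $u$ and $v$ which does not depend on $z$ and which is
compact by \eqref{hyp}. It therefore tends to zero along all bounded families of
solutions with $|z|\to\infty$.

Since the identity holds for arbitrary solutions, it is enough to know them to
leading order. This removes most of the work in \cite{Ki}. That proof computes
two Isozaki-type representation formulas for the Dirichlet-to-Neumann maps, in
which every second derivative of the amplitudes has to be controlled. It uses
two directions of propagation that vary with the frequency, magnetic potentials
mollified at a matching scale, a special amplitude to cancel a nonlinear phase,
an expansion of the difference of two resolvents, and three lemmas from
\cite{KKS} on limits of spectral series. None of these is needed here. Apart from
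basic Sobolev and spectral theory, we quote only the $H^2$ regularity of the
Dirichlet problem.

Several ingredients are borrowed. The energies $(\tau\pm\ii)^2$ are Isozaki's
\cite{I}. The comparison of two spectral parameters, one of which is sent to
infinity, comes from \cite{KKS}. When $A_1=A_2=0$, Proposition \ref{identity} is
essentially a reformulation of the series for the difference of the
Dirichlet-to-Neumann maps obtained by that method; compare \cite{Ch,So}. The
integral on its left side is standard in inverse boundary problems \cite{Su}.
Lemma \ref{axis} adapts Caccioppoli estimates from \cite{Ki,BCDKS}, and the
phases and the change of gauge in Section \ref{sec:proof} are as in \cite{Ki}.
Recovering $dA$ from the exponentials of the line integrals of $A$ is familiar
from high-energy scattering; see for instance \cite{Ni}.

\subsection{Outline}
Section \ref{sec:prelim} describes solutions of $P_ju=zu$ for large $z$. In
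Section \ref{sec:rep} we prove the identity and pass to the high-frequency limit.
Theorem \ref{main} is deduced in Section \ref{sec:proof}.

\section{Notations and preliminary results}\label{sec:prelim}

The hypotheses of Theorem \ref{main} are assumed from now on. We write
$(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and the norm of
$L^2(\Omega)$, and $\bd{\cdot}{\cdot}$ and $\norm{\cdot}_\Gamma$ for those of
$L^2(\Gamma)$. Scalar products are linear in the first argument, and functions in
$H^1(\Omega)$ are restricted to $\Gamma$ in the sense of traces. We set
\[
A=A_1-A_2,\qquad W=P_1-P_2=-2\ii A\cdot\nabla+q,
\]
where $q=-\ii\operatorname{div}A+|A_1|^2-|A_2|^2+V_1-V_2\in L^\infty(\Omega)$.

Since $\Gamma$ is $\mathcal C^{1,1}$, every $w\in H^1_0(\Omega)$ with
$\Delta w\in L^2(\Omega)$ lies in $H^2(\Omega)$, and
$\norm{w}_{H^2(\Omega)}\leq C\norm{\Delta w}$; see \cite[Theorem 2.2.2.3]{Gr}.
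Moreover $\norm{\nabla w}^2\leq\norm{\Delta w}\norm{w}$, and $P_j+\Delta$ is a
first order operator with bounded coefficients. Hence both $H_j$ have the domain
$\cD=H^2(\Omega)\cap H^1_0(\Omega)$, and
\begin{equation}\label{reg}
\norm{w}_{H^2(\Omega)}\leq C(\norm{H_jw}+\norm{w}),\qquad w\in\cD .
\end{equation}
The eigenfunction expansion of $w\in\cD$ converges in the graph norm of $H_j$,
hence in $H^2(\Omega)$. Thus
\begin{equation}\label{expansion}
\partial_\nu w=\sum_{k\geq1}(w,\varphi_{j,k})\,h_{j,k}\quad\text{in }L^2(\Gamma),
\qquad w\in\cD .
\end{equation}
Green's formula reads
\begin{equation}\label{green}
(w,P_ju)-(P_jw,u)=\bd{\partial_\nu w}{u},\qquad w\in\cD,\ u\in H^2(\Omega).
\end{equation}
Taking $w=\varphi_{j,k}$ and conjugating, we see that any solution
$u\in H^2(\Omega)$ of $P_ju=zu$ satisfies
\begin{equation}\label{coef}
(z-\lambda_{j,k})(u,\varphi_{j,k})=\bd{u}{h_{j,k}},\qquad k\geq1 .
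\end{equation}
Finally, for $z\notin\R$ and $F\in H^2(\Omega)$, the function
$F-(H_j-z)^{-1}(P_j-z)F$ is the unique $H^2$ solution of $P_ju=zu$ that equals
$F$ on $\Gamma$.

We first let $z$ go to infinity along the imaginary axis, with fixed boundary
values.

\begin{lemma}\label{axis}
Let $F\in H^2(\Omega)$ and $j\in\{1,2\}$. For real $t\neq0$, let
$u_t\in H^2(\Omega)$ solve $P_ju_t=\ii tu_t$ with $u_t=F$ on $\Gamma$. Then
$\norm{u_t}+\norm{Wu_t}\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{coef} and Parseval's identity,
\[
\norm{u_t}^2=\sum_{k\geq1}\frac{|\bd{F}{h_{j,k}}|^2}{t^2+\lambda_{j,k}^2}.
\]
The sum is finite for $t=1$, so it tends to $0$ by dominated convergence.

The function $\chi=|A|$ is Lipschitz and vanishes on $\Gamma$, so
$\chi^2u_t\in H^1_0(\Omega)$. The number $(P_ju_t,\chi^2u_t)$ is purely
imaginary. Integrating by parts and taking real parts, we get
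\[
\norm{\chi\Pi_ju_t}^2\leq2\norm{\chi\Pi_ju_t}\,\norm{u_t\nabla\chi}
+\norm{V_j}_{L^\infty(\Omega)}\norm{\chi u_t}^2 .
\]
Thus $\norm{\chi\Pi_ju_t}\leq C\norm{u_t}$ with $C$ independent of $t$. Since
$|Wu_t|\leq2\chi|\Pi_ju_t|+C|u_t|$, we obtain $\norm{Wu_t}\leq C\norm{u_t}\to0$.
\end{proof}

Next we construct oscillating solutions with a prescribed limiting amplitude.

\begin{lemma}\label{waves}
Let $j\in\{1,2\}$, $\eta\in\mathbb S^{n-1}$, and let $a\in H^1(\Omega)$ satisfy
$\eta\cdot\Pi_ja=0$. Fix a sign and put $\kappa=\tau\pm\ii$ for $\tau\geq1$. There
are $a_\tau\in H^2(\Omega)$ such that $u=e^{\ii\kappa\eta\cdot x}a_\tau$ solves
$P_ju=\kappa^2u$ and, as $\tau\to+\infty$,
\[
\norm{a_\tau-a}\to0,\qquad \norm{a_\tau}_\Gamma=O(1),\qquad
\norm{\nabla a_\tau}=o(\tau).
\]
\end{lemma}

\begin{proof}
Take a sequence in $H^2(\Omega)$ that converges to $a$ in $H^1(\Omega)$. Running
through it slowly enough, we get a family $c_\tau$ with $c_\tau\to a$ in
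$H^1(\Omega)$ and $\norm{c_\tau}_{H^2(\Omega)}=o(\tau)$. The functions
$e^{\ii\kappa\eta\cdot x}$ and $e^{-\ii\kappa\eta\cdot x}$ are bounded on $\Omega$
uniformly in $\tau$, and $\norm{\eta\cdot\Pi_jc_\tau}\to0$. Hence
\[
G_\tau:=(P_j-\kappa^2)(e^{\ii\kappa\eta\cdot x}c_\tau)
=e^{\ii\kappa\eta\cdot x}\,(2\kappa\,\eta\cdot\Pi_jc_\tau+P_jc_\tau)
\]
satisfies $\norm{G_\tau}=o(\tau)$. Put $r_\tau=(H_j-\kappa^2)^{-1}G_\tau\in\cD$.
Since $H_j$ is selfadjoint and $|\operatorname{Im}\kappa^2|=2\tau$, we have
$\norm{r_\tau}\to0$. Then
$\norm{H_jr_\tau}\leq\norm{G_\tau}+|\kappa|^2\norm{r_\tau}=o(\tau^2)$, and
\eqref{reg} gives
$\norm{\nabla r_\tau}^2\leq\norm{\Delta r_\tau}\norm{r_\tau}=o(\tau^2)$.
The function $a_\tau=c_\tau-e^{-\ii\kappa\eta\cdot x}r_\tau$, which equals $c_\tau$
on $\Gamma$, has all the required properties.
\end{proof}

\section{Representation formula}\label{sec:rep}

\subsection{Green's formula in terms of the spectral data}
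Put $\eps_k=\lambda_{1,k}-\lambda_{2,k}$ and $\delta_k=h_{1,k}-h_{2,k}$. For
$u,v\in H^1(\Omega)$, write $\alpha_k=(u,\varphi_{1,k})$ and
$\beta_k=(\varphi_{2,k},v)$, and define
\[
R(u,v)=\sum_{k\geq1}R_k(u,v),\qquad
R_k(u,v)=\eps_k\alpha_k\beta_k+\alpha_k\bd{\delta_k}{v}+\bd{u}{\delta_k}\beta_k .
\]
By the Cauchy--Schwarz inequality and Parseval's identity, for every $N\geq1$,
\begin{equation}\label{tail}
\sum_{k\geq N}|R_k(u,v)|\leq\sup_{k\geq N}|\eps_k|\,\norm{u}\norm{v}
+\Big(\sum_{k\geq N}\norm{\delta_k}_\Gamma^2\Big)^{1/2}
\big(\norm{u}\norm{v}_\Gamma+\norm{u}_\Gamma\norm{v}\big).
\end{equation}
In particular the series converges absolutely, by \eqref{hyp}.

\begin{proposition}\label{identity}
Let $z\in\C$, and let $u,v\in H^2(\Omega)$ satisfy $P_1u=zu$ and
$P_2v=\overline zv$. Then
\[
(Wu,v)=R(u,v).
\]
\end{proposition}

\begin{proof}
We begin by rewriting both sides. The two equations give
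\begin{equation}\label{left}
(Wu,v)=E(u,v),\qquad\text{where } E(u,v):=(u,P_2v)-(P_2u,v).
\end{equation}
By \eqref{coef} we have $\bd{u}{h_{1,k}}=(z-\lambda_{1,k})\alpha_k$ and
$\bd{h_{2,k}}{v}=(z-\lambda_{2,k})\beta_k$. Hence
$\eps_k\alpha_k\beta_k=\alpha_k\bd{h_{2,k}}{v}-\bd{u}{h_{1,k}}\beta_k$, and
therefore
\begin{equation}\label{right}
R_k(u,v)=\alpha_k\bd{h_{1,k}}{v}-\bd{u}{h_{2,k}}\beta_k .
\end{equation}

For $t>0$, let $u',v'\in H^2(\Omega)$ solve $P_1u'=\ii tu'$ and $P_2v'=-\ii tv'$,
with $u'=u$ and $v'=v$ on $\Gamma$. Formulas \eqref{left} and \eqref{right} also
hold for $u',v'$ and their coefficients $\alpha_k',\beta_k'$. Both $u-u'$ and
$v-v'$ belong to $\cD$. We apply \eqref{green}, and then \eqref{expansion} with
$j=1$ for $u-u'$ and with $j=2$ for $v-v'$:
\begin{align*}
(Wu,v)-(Wu',v')&=E(u-u',v)+E(u',v-v')\\
&=\bd{\partial_\nu(u-u')}{v}-\bd{u}{\partial_\nu(v-v')}\\
&=\sum_{k\geq1}\Big[(\alpha_k-\alpha_k')\bd{h_{1,k}}{v}
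-\bd{u}{h_{2,k}}(\beta_k-\beta_k')\Big]\\
&=R(u,v)-R(u',v').
\end{align*}
Let $t\to+\infty$. By Lemma \ref{axis}, the functions $u'$, $v'$ and $Wu'$ tend to
$0$ in $L^2(\Omega)$, while the traces of $u'$ and $v'$ stay fixed. So
$(Wu',v')\to0$, and $R(u',v')\to0$ by \eqref{tail} with $N=1$.
\end{proof}

\subsection{The high-frequency limit}

\begin{proposition}\label{orth}
Let $\eta\in\mathbb S^{n-1}$, and let $a,b\in H^1(\Omega)$ satisfy
$\eta\cdot\Pi_1a=\eta\cdot\Pi_2b=0$. Then
\begin{equation}\label{orthA}
\int_\Omega(\eta\cdot A)\,a\overline b\,dx=0 .
\end{equation}
If $A_1=A_2$, then also
\begin{equation}\label{orthV}
\int_\Omega(V_1-V_2)\,a\overline b\,dx=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=\tau+\ii$. Lemma \ref{waves} provides solutions
$u_\tau=e^{\ii\kappa\eta\cdot x}a_\tau$ of $P_1u=\kappa^2u$ and
$v_\tau=e^{\ii\overline\kappa\eta\cdot x}b_\tau$ of $P_2v=\overline\kappa^2v$, with
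$a_\tau\to a$ and $b_\tau\to b$ in $L^2(\Omega)$. As $\tau\to+\infty$, they remain
bounded in $L^2(\Omega)$ and in $L^2(\Gamma)$. For fixed $k$, \eqref{coef} shows
that their coefficients $\alpha_k,\beta_k$ tend to $0$, so
$R_k(u_\tau,v_\tau)\to0$. By \eqref{tail} and \eqref{hyp}, the tails of the series
are small uniformly in $\tau$. Hence $R(u_\tau,v_\tau)\to0$.

The two exponentials cancel in $(Wu_\tau,v_\tau)$, and Proposition
\ref{identity} gives
\[
2\kappa\,\big((\eta\cdot A)a_\tau,b_\tau\big)+(Wa_\tau,b_\tau)
=(Wu_\tau,v_\tau)\longrightarrow0 .
\]
Since $\norm{Wa_\tau}=o(\tau)$, division by $2\kappa$ yields \eqref{orthA}. If
$A_1=A_2$, the first term vanishes and $W=V_1-V_2$, which yields \eqref{orthV}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Extend $A_1$ to a compactly supported Lipschitz field on $\R^n$, and set
$A_2=A_1$ outside $\Omega$. Since $A_1=A_2$ on $\Gamma$, the fields $A_2$ and
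$A=A_1-A_2$ are Lipschitz on $\R^n$, and $A$ vanishes outside $\Omega$. For
$\eta\in\mathbb S^{n-1}$ and $\xi\in\eta^\perp$, put
\begin{equation}\label{amp}
\psi_j(x)=\int_{-\infty}^0\eta\cdot A_j(x+s\eta)\,ds,\qquad
a=e^{-\ii\xi\cdot x-\ii\psi_1},\qquad b=e^{-\ii\psi_2}.
\end{equation}
These functions are Lipschitz, and $\eta\cdot\nabla\psi_j=\eta\cdot A_j$. Thus
$\eta\cdot\Pi_1a=\eta\cdot\Pi_2b=0$, and Proposition \ref{orth} applies.

\medskip
\noindent\emph{The magnetic field.}
Fix $\eta$, let $\psi=\psi_1-\psi_2$, and define
\[
I(y)=\int_\R\eta\cdot A(y+s\eta)\,ds,\qquad y\in\eta^\perp .
\]
The function $I$ is continuous and compactly supported. We have
$a\overline b=e^{-\ii\xi\cdot x}e^{-\ii\psi}$ and
$(\eta\cdot A)e^{-\ii\psi}=\ii\,\eta\cdot\nabla e^{-\ii\psi}$. Integrating first
along the lines of direction $\eta$, we turn \eqref{orthA} into
\[
\int_{\eta^\perp}\big(e^{-\ii I(y)}-1\big)e^{-\ii\xi\cdot y}\,dy=0,
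\qquad\xi\in\eta^\perp .
\]
By injectivity of the Fourier transform on $\eta^\perp$, the function $I$ takes
its values in $2\pi\mathbb Z$. Since $n\geq2$, the space $\eta^\perp$ is connected
and unbounded, so $I=0$. Consequently the Fourier transform of $A$ satisfies
\[
\eta\cdot\widehat A(\xi)=\int_{\eta^\perp}I(y)e^{-\ii\xi\cdot y}\,dy=0
\qquad\text{whenever }\eta\cdot\xi=0 .
\]
This says that $\xi\wedge\widehat A(\xi)=0$ for all $\xi$, that is, $dA=0$ on
$\R^n$. In particular $dA_1=dA_2$.

\medskip
\noindent\emph{The electric potential.}
By the Poincar\'e lemma, $A=\nabla p$ for a real function
$p\in\mathcal C^{1,1}(\R^n)$. The gradient of $p$ vanishes on
$\R^n\setminus\Omega$. This set is connected and has $\mathcal C^{1,1}$ boundary,
so any two of its points are joined within it by a Lipschitz path. Hence $p$ is
constant there, and we may assume that $p=0$ on $\Gamma$. Now
\[
e^{-\ii p}P_2e^{\ii p}=(-\ii\nabla+A_1)^2+V_2 .
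\]
The Dirichlet realization of this operator has the eigenvalues $\lambda_{2,k}$
and the orthonormal eigenbasis $e^{-\ii p}\varphi_{2,k}$. The normal derivative
of $e^{-\ii p}\varphi_{2,k}$ on $\Gamma$ is again $h_{2,k}$. We may therefore
replace $A_2$ by $A_1$ without affecting \eqref{hyp}.

After this replacement, $\psi_1=\psi_2$ in \eqref{amp}, so
$a\overline b=e^{-\ii\xi\cdot x}$. Every $\xi\in\R^n$ is orthogonal to some unit
vector $\eta$, and \eqref{orthV} gives
\[
\int_\Omega(V_1-V_2)e^{-\ii\xi\cdot x}\,dx=0,\qquad\xi\in\R^n .
\]
Hence $V_1=V_2$, and Theorem \ref{main} is proved.\qed

\begin{remark}
Replace the first condition in \eqref{hyp} by
$\ell:=\limsup_k|\lambda_{1,k}-\lambda_{2,k}|<\infty$. Proposition
\ref{identity} is unaffected, and in the proof of Proposition \ref{orth} the bound
\eqref{tail} gives
\[
\limsup_{\tau\to+\infty}|(Wu_\tau,v_\tau)|
\leq\ell\,\norm{e^{-\eta\cdot x}a}\,\norm{e^{\eta\cdot x}b}.
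\]
So $dA_1=dA_2$ still holds, and the last step yields
\[
\sup_{\xi\in\R^n}\Big|\int_\Omega(V_1-V_2)e^{-\ii\xi\cdot x}\,dx\Big|
\leq|\Omega|\,e^{\operatorname{diam}\Omega}\,\ell .
\]
Estimates of this kind were obtained in \cite{KKS} without magnetic potential and
in \cite{BCDKS} on simple manifolds.
\end{remark}

\end{document}
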